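\documentclass[abstract=true]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,yhmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{as}[thm]{Assumption}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\e{\mathrm{e}}
\def\d{\,\mathrm{d}}
\def\Rk{\mathcal{R}}
\def\Ex{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cM{\mathcal{M}}
\def\Cdim{C_{\mathrm{dim}}}
\def\svm{\wideparen{f}_{D,\lambda,\gamma}}
\def\tv{\wideparen{f}_{\mathrm{TV}}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of Adaptive Learning Rates for Gaussian SVMs under a Box-Counting Condition}
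\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamm and Steinwart showed that support vector machines with Gaussian kernels learn at rates governed by the box-counting dimension of the data, and that a validation set suffices to attain these rates. We prove their least-squares oracle inequality, with smaller explicit constants, by truncating a Taylor series and applying Bernstein's inequality to one finite set of functions. Talagrand's inequality, Rademacher averages, chaining, peeling and entropy numbers are not needed. The same argument gives their regression and classification rates, including the adaptive rates and the smaller logarithmic factor on manifolds. We also show that this smaller factor cannot hold uniformly in the bandwidth, as originally stated, and we prove a corrected version for all bandwidths.
\end{abstract}

\section{Introduction}
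Worst-case learning rates for nonparametric regression and classification deteriorate quickly with the dimension $d$ of the input space. If the inputs lie on a set of smaller dimension $\varrho$, one hopes that standard algorithms profit without being told. On manifolds, results of this kind were obtained for support vector machines (SVMs) with Gaussian kernels in \cite{YeZhou} and for Gaussian process regression in \cite{YD}. Hamm and Steinwart \cite{HS} required only a bound on the covering numbers of the support. Their main theorem \cite[Theorem 3.3]{HS} is an oracle inequality for the least-squares loss, which gives the rate $n^{-2\alpha/(2\alpha+\varrho)}\log^{d+1}n$ for targets of smoothness $\alpha$. They showed that this rate is attained adaptively, and they proved counterparts for the hinge loss. Their setting has since been taken up for localized SVMs \cite{HS2}, ranking \cite{LS} and Bayesian regression \cite{TWCD}.

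The proof in \cite{HS} rests on the general oracle inequality \cite[Theorem 7.23]{SC}, and hence on Talagrand's inequality, symmetrization, chaining and peeling. That result takes polynomial entropy bounds as its input. A polylogarithmic covering bound is therefore weakened to a family of polynomial bounds with a parameter $p$, the constants of the general theory are traced as $p\to0$, and the logarithms are recovered by taking $p$ of order $1/\log n$.

In this work we show that all of this can be skipped. With regularization parameter $\lambda$ and bandwidth $\gamma$, the SVM solution lies in a ball of radius of order $\lambda^{-1/2}$. On a cell of diameter $\gamma/2$, a function in this ball is determined up to an error $1/n$ by about $\log^d(n/\lambda)$ Taylor coefficients, each given to about $\log(n/\lambda)$ digits. There are about $\gamma^{-\varrho}$ cells. So a union bound over a $1/n$-net of the whole ball costs $\gamma^{-\varrho}\log^{d+1}(n/\lambda)/n$, and this is already within the bound to be proved. The complete proof of the main theorem consists of Lemmas \ref{lem:net}, \ref{lem:finite} and \ref{lem:smooth}, their combination in Theorem \ref{thm:general}, and a choice of comparison function. Lemma \ref{lem:finite} also handles validation, and manifolds only require truncating earlier in the normal directions.

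We obtain the inequality of \cite[Theorem 3.3]{HS} under the same hypotheses, and all the rates of \cite[Corollaries 3.4 and 4.7, Theorems 3.8 and 4.8]{HS}, including their manifold versions. Our statements depart from the original ones in two places. First, the manifold addendum to \cite[Theorem 3.3]{HS} is false for bandwidths of order one (Proposition \ref{prop:counter}). For both losses we prove a version for all $\gamma$ that reduces to the original addendum when $\gamma\le n^{-a}$ for a fixed $a>0$. Second, the two approximation constants in our hinge loss inequality differ from those in \cite[Theorem 4.6]{HS}. The first has to change, and for the second we do not recover the stated numerical value (Remark \ref{rmk:constants}). Neither point affects a learning rate.

Section \ref{sec:prelim} fixes the setting. Sections \ref{sec:reg} and \ref{sec:class} state the results for regression and for classification, and each ends with a discussion of earlier work. Appendix \ref{sec:proofs} contains the proofs.

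\section{Preliminaries}\label{sec:prelim}
We follow the setting of \cite{HS}. The data $D=((x_1,y_1),\dots,(x_n,y_n))$ are drawn independently from a distribution $\P$ on $X\times Y\subset\R^d\times\R$ with marginal $\P_X$, and we put $S:=X\cap\supp\P_X$. For a loss $L:Y\times\R\to[0,\infty)$ we write
\[
\Rk_{L,\P}(f):=\int L(y,f(x))\d\P(x,y),\qquad \Rk_{L,D}(f):=\frac1n\sum_{i=1}^nL(y_i,f(x_i)).
\]
A measurable minimizer of $\Rk_{L,\P}$ is denoted by $f^*$, and $\Ex(f):=\Rk_{L,\P}(f)-\Rk_{L,\P}(f^*)$ is the excess risk. The letter $K$ stands for constants that depend only on $d$ and may change from line to line.

The first of the following conditions is always assumed. The second is optional.
\begin{description}
\item[(DIM)] For some $\Cdim,\varrho>0$ and every $\varepsilon\in(0,1)$, the set $\supp\P_X$ can be covered by at most $\Cdim\varepsilon^{-\varrho}$ closed axis-parallel cubes of side $2\varepsilon$.
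\item[(MAN)] The set $\supp\P_X$ lies in a compact $\varrho$-dimensional $C^2$-submanifold $\cM\subset\R^d$.
\end{description}
Letting $\varepsilon\to1$ shows that (DIM) extends to $\varepsilon=1$ and that $\Cdim\ge1$. From (MAN) we only use that the tangent spaces $T_z$ satisfy
\begin{equation}\label{eq:flat}
\dist(x,z+T_z)\le\kappa\norm{x-z}^2,\qquad x,z\in\cM,
\end{equation}
for some curvature constant $\kappa\ge2$. For close pairs this is Taylor's formula in finitely many charts, and for distant pairs it follows from $\dist(x,z+T_z)\le\norm{x-z}$.

For $\gamma\in(0,1]$ and $t>0$ we define the logarithmic factor by
\begin{equation}\label{eq:ell}
\ell_\gamma(t):=t^{d+1}\qquad\text{or}\qquad
\ell_\gamma(t):=t^{\varrho+1}\Bigl(1+\frac{t\log_2\kappa}{\log(2/\gamma)}\Bigr)^{d-\varrho}.
\end{equation}
\emph{Every statement below holds with the first definition, and under (MAN) also with the second.} In both cases $\ell_\gamma$ is increasing, $\ell_\gamma(\log2)\ge\log^{d+1}2$, and $\ell_\gamma(ct)\le c^{d+1}\ell_\gamma(t)$ for $c\ge1$. If $\gamma\le\e n^{-a}$ with $a>0$, then $a\log n\le2\log(2/\gamma)$, so the second definition gives
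\begin{equation}\label{eq:ellman}
\ell_\gamma(\log n)\le(1+2a^{-1}\log_2\kappa)^{d-\varrho}\log^{\varrho+1}n.
\end{equation}

Let $H_\gamma$ be the reproducing kernel Hilbert space (RKHS) on $X$ of the kernel $k_\gamma(x,x')=\exp(-\gamma^{-2}\norm{x-x'}^2)$. For a convex loss and $\lambda>0$ the SVM solution is
\[
f_{D,\lambda,\gamma}:=\argmin_{f\in H_\gamma}\ \lambda\norm f_{H_\gamma}^2+\Rk_{L,D}(f).
\]
The predictor is $\svm$, where $\wideparen t:=\max\{-M,\min\{t,M\}\}$ denotes clipping at a level $M>0$.

The training validation SVM (TV-SVM) uses finite sets $\Lambda_n,\Gamma_n\subset(0,1]$. Let $D_1$ consist of the first $n_1:=\lfloor n/2\rfloor+1$ observations and $D_2$ of the remaining ones. The output $\tv$ minimizes $\Rk_{L,D_2}$ among the functions $\wideparen f_{D_1,\lambda,\gamma}$ with $(\lambda,\gamma)\in\Lambda_n\times\Gamma_n$. We call the candidate sets \emph{admissible} if, for some fixed $c>0$ and all $n>1$,
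\begin{itemize}
\item $n^{-d}\in\Lambda_n$ and $|\Lambda_n\times\Gamma_n|\le n^c$, and
\item $\Gamma_n$ meets $[\e^{-1}n^{-a},\e n^{-a}]$ for every $a\in(0,1]$.
\end{itemize}
The sets used in \cite[Theorems 3.8 and 4.8]{HS} consist of powers of $1/n$ whose exponents form minimal $1/\log n$-nets. They have $O(\log n)$ elements each and are admissible with $c$ depending only on $d$.

Finally, $W$ denotes a centered Gaussian vector in $\R^d$ with covariance matrix $(\gamma^2/4)I$. The moments of the chi distribution give, for $r>0$,
\begin{equation}\label{eq:moments}
\E\norm W^r=\mu_r\gamma^r,\qquad \mu_r:=2^{-r/2}\,\frac{\Gamma((r+d)/2)}{\Gamma(d/2)}.
\end{equation}

\section{Learning Rates for Regression}\label{sec:reg}
In this section $Y\subset[-M,M]$ and $L(y,t)=(y-t)^2$. Here $f^*$ is a Borel function on $\R^d$ that agrees $\P_X$-almost surely with the conditional mean. For $\alpha>0$ and $s:=\lfloor\alpha\rfloor+1$, smoothness is measured by
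\[
|f|_{B^\alpha_{2,\infty}(\P_X)}:=\sup_{h\ne0}\frac{\norm{\Delta_h^sf}_{L_2(\P_X)}}{\norm h^\alpha},\qquad
\Delta_h^sf(x):=\sum_{j=0}^s\binom sj(-1)^{s-j}f(x+jh).
\]

\begin{thm}\label{thm:ls}
Assume (DIM), $f^*\in L_2(\R^d)\cap L_\infty(\R^d)$ and $|f^*|_{B^\alpha_{2,\infty}(\P_X)}<\infty$. Let $n>1$, $\tau>0$ and $\lambda,\gamma\in(0,1]$. Then, with probability at least $1-2\e^{-\tau}$,
\begin{align*}
\Ex(\svm)\le{}&c_1\norm{f^*}_{L_2(\R^d)}^2\lambda\gamma^{-d}+c_2|f^*|^2_{B^\alpha_{2,\infty}(\P_X)}\gamma^{2\alpha}\\
&+c_3K\lambda^{-1/\log n}\gamma^{-\varrho}n^{-1}\ell_\gamma(\log n)+c_4\frac\tau n,
\end{align*}
where, with $B_0:=\max\{(2^s\norm{f^*}_{L_\infty(\R^d)}+M)^2,4M^2\}$,
\[
c_1=2\pi^{-d/2}4^s,\qquad c_2=3\mu_\alpha^2,\qquad c_3=M^2\Cdim,\qquad c_4=104M^2+10B_0.
\]
\end{thm}

With $\ell_\gamma(\log n)=\log^{d+1}n$ this implies the inequality of \cite[Theorem 3.3]{HS}. There the probability is $1-3\e^{-\tau}$, and the four constants are $9\pi^{-d/2}4^s$, $9\mu_\alpha^2$, $\max\{16M^2,1\}\max\{\Cdim,4M^2\}$ and $3456M^2+15B_0$.

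Balancing the terms gives the rates. In the next two statements, $C$ depends only on $\Cdim$, $M$, upper bounds for the three (semi)norms of $f^*$, and the exponents $d,\varrho,\alpha$ and $b$ or $c$.

\begin{cor}\label{cor:ls}
Under the assumptions of Theorem \ref{thm:ls}, let $\gamma=n^{-1/(2\alpha+\varrho)}$ and $\lambda=n^{-b}$ with $b\ge(2\alpha+d)/(2\alpha+\varrho)$. For $n>1$ and $\tau\ge1$, with probability at least $1-\e^{-\tau}$,
\[
\Ex(\svm)\le C\tau\,n^{-\frac{2\alpha}{2\alpha+\varrho}}\log^{d+1}n.
\]
Under (MAN) the bound holds with $\log^{\varrho+1}n$, and $C$ then also depends on $\kappa$.
\end{cor}

Neither $\alpha$ nor $\varrho$ has to be known.

\begin{thm}\label{thm:lsadapt}
Under the assumptions of Theorem \ref{thm:ls}, let $\varrho\ge1$ and let the candidate sets be admissible. Then both conclusions of Corollary \ref{cor:ls} hold for $\tv$.
\end{thm}

The addendum to \cite[Theorem 3.3]{HS} asserts that on a compact $C^\infty$-manifold the oracle inequality holds with $\log^{\varrho+1}n$ for all $\gamma\in(0,1)$. By \eqref{eq:ellman}, Theorem \ref{thm:ls} proves this for all $\lambda$ and all $\gamma\le n^{-a}$, with a constant depending on $\kappa$ and $a$. Some restriction on $\gamma$ is necessary.

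\begin{prop}\label{prop:counter}
There are a compact $C^\infty$-curve $\cM\subset\R^4$, distributions $\P_k$ on $\cM\times\{-1,1\}$ with $f^*=0$, and sample sizes $n=n(k)\to\infty$ such that, for $M=1$, $\gamma=1/2$ and $\lambda=n^{-2}$,
\[
\P_k^n\Bigl(\Ex(\svm)\ge\frac{\log^{9/4}n}{9n}\Bigr)\longrightarrow1.
\]
\end{prop}

All $\P_k$ satisfy (DIM) with $\varrho=1$ and a common $\Cdim$. The addendum with $\tau=2$ would thus give $\Ex(\svm)\le Cn^{-1}\log^2n$ with probability above $1/2$ and with $C$ independent of $k$, contradicting the proposition. No other result below depends on this example.

The sources of our ingredients, and the closest earlier arguments, are as follows.
\begin{description}
\item[The original proof.] Besides \cite[Theorem 7.23]{SC}, the proof in \cite{HS} imports covering bounds from \cite{Kuehn} and \cite{YD} and bounds on the $p$-dependent constants from \cite{FS}. We use none of these. We keep two ideas from it: cutting the support into cells of size $\gamma$, and the comparison function, which goes back to \cite{ES}. The recent analysis of the logistic loss on manifolds in \cite{LSY} also proceeds by localization and entropy numbers.
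\item[Nets and Bernstein's inequality.] This combination is classical, see \cite{CS} and, for finite classes, \cite[Theorem 7.2]{SC}. It was applied to clipped Gaussian SVMs with dependent data in \cite{HangS}, where the rates involve the ambient dimension and lose an arbitrarily small power of $n$. Our observation is that a single net, of the trivial ball and at resolution $1/n$, loses nothing against \cite{HS}.
\item[Taylor features.] The expansion \eqref{eq:taylor} below comes from \cite{SHS}. Its truncation underlies the covering bounds of \cite{Kuehn} and the kernel approximations of \cite{CKS}. We truncate at different degrees in tangent and normal directions, which replaces the manifold estimate of \cite{YD}.
\item[Smooth curves.] Proposition \ref{prop:counter} was suggested by the fact that a smooth curve need not be pluripolar \cite{DF}. See \cite{Eroshkin} for the connection with the entropy of analytic functions.
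\end{description}

\section{Learning Rates for Classification}\label{sec:class}
Now let $Y=\{-1,1\}$, $L(y,t)=\max\{0,1-yt\}$ and $M=1$. Fix a version $\eta$ of $x\mapsto\P(y=1\mid x)$. For $|f|\le1$ we have $L(y,f(x))=1-yf(x)$, and clipping never increases the loss. Hence $f^*=\sgn(2\eta-1)$ minimizes the risk, and
\begin{equation}\label{eq:hinge}
\Ex(f)=\int|f-f^*|\,|2\eta-1|\d\P_X\qquad\text{if }|f|\le1.
\end{equation}
Since $|f-f^*|\ge1$ wherever $f$ predicts the less likely label, $\Ex(f)$ also bounds the excess misclassification risk.

Let $X_{\pm1}:=\{x\in X:\pm(2\eta(x)-1)>0\}$. Put $\Delta(x):=\dist(x,X_{\mp1})$ for $x\in X_{\pm1}$ and $\Delta(x):=0$ otherwise, with $\dist(x,\emptyset)=\infty$. The two assumptions of \cite{HS} are the noise condition of \cite{Tsybakov} and a variant of the geometric noise condition of \cite{SS}.

\begin{as}\label{as:noise}
For some $C_*>0$ and $q\in[0,\infty]$ we have $\P_X(|2\eta-1|<t)\le(C_*t)^q$ for all $t>0$. For $q=\infty$ this means $|2\eta-1|\ge1/C_*$ almost surely.
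\end{as}

\begin{as}\label{as:margin}
For some $C_{**},\beta>0$ we have $\int_{\{\Delta<t\}}|2\eta-1|\d\P_X\le C_{**}t^\beta$ for all $t>0$.
\end{as}

We write $\vartheta:=q/(q+1)$ and $\theta:=1/(2-\vartheta)=(q+1)/(q+2)$, both equal to $1$ for $q=\infty$. Let $U$ be the open $1$-neighborhood of $S$ in $\R^d$. By (DIM) with $\varepsilon=1$ we have $\vol(U)\le4^d\Cdim$.

\begin{thm}\label{thm:class}
Assume (DIM) and Assumptions \ref{as:noise} and \ref{as:margin}. Let $n>1$, $\tau>0$ and $\lambda,\gamma\in(0,1]$. Then, with probability at least $1-2\e^{-\tau}$,
\begin{align*}
\Ex(\svm)\le{}&c_1\lambda\gamma^{-d}+c_2\gamma^\beta+c_3K\lambda^{-1/\log n}\Bigl(\frac{\gamma^{-\varrho}}n\Bigr)^\theta\ell_\gamma(\log n)\\
&+4\Bigl(\frac{12C_*^\vartheta\tau}n\Bigr)^\theta+\frac{8\tau}n,
\end{align*}
where $c_1=2\pi^{-d/2}\vol(U)$, $c_2=3\mu_\beta(2^{\beta+1}C_{**}+1)$ and $c_3=\max\{C_*^\vartheta,1\}\Cdim$.
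\end{thm}

In the next two statements, $C$ depends only on $\Cdim,C_*,C_{**}$ and the exponents $d,\varrho,\beta,q$ and $b$ or $c$.

\begin{cor}\label{cor:class}
Under the assumptions of Theorem \ref{thm:class}, let $\gamma=n^{-a}$ and $\lambda=n^{-b}$ with
\[
a=\frac{\theta}{\beta+\varrho\theta}=\frac{q+1}{\beta(q+2)+\varrho(q+1)},\qquad b\ge(d+\beta)a.
\]
For $n>1$ and $\tau\ge1$, with probability at least $1-\e^{-\tau}$,
\[
\Ex(\svm)\le C\tau\,n^{-a\beta}\log^{d+1}n.
\]
Under (MAN) the bound holds with $\log^{\varrho+1}n$, and $C$ then also depends on $\kappa$.
\end{cor}

\begin{thm}\label{thm:classadapt}
Under the assumptions of Theorem \ref{thm:class}, let $\varrho\ge1$ and let the candidate sets be admissible. Then both conclusions of Corollary \ref{cor:class} hold for $\tv$.
\end{thm}

\begin{rmk}\label{rmk:constants}
With the first definition of $\ell_\gamma$, the last three terms in Theorem \ref{thm:class} are bounded by those in \cite[Theorem 4.6]{HS}, and the restriction $\gamma\ge n^{-1/\varrho}$ made there is not needed. The coefficient of $\gamma^\beta$ stated there is $18\mu_\beta C_{**}$. We do not obtain this value.

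The coefficient of $\lambda\gamma^{-d}$ stated there is $3^{d+2}/\Gamma(d/2+1)$. Ours is smaller if $S$ lies in the unit ball, but in general no value depending only on $d$ can make that inequality true. Indeed, let $\P_X$ be uniform on $N$ points at mutual distances at least $R$, with noiseless labels of both signs, and let $\gamma=1$. Then $C_*=1$ and $C_{**}=R^{-\beta}$ are permitted. For large $R$ the kernel matrix of these points has norm at most $2$, so $\lambda\norm{f_{D,\lambda,1}}_{H_1}^2\le1$ yields $\Ex(\wideparen f_{D,\lambda,1})\ge1-\sqrt{2/(\lambda N)}$. Choose $\lambda$ small, then $N\ge8/\lambda$, and then $R$ and $n$ large. The excess risk is at least $1/2$, while the bound would be arbitrarily small.
\end{rmk}

Two ingredients are specific to the hinge loss. Both are known, and we include their short proofs.
\begin{description}
\item[Variance bound.] Its derivation from Assumption \ref{as:noise} is that of \cite[Theorem 8.24]{SC}.
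\item[Approximation.] Smoothing a sign function of enlarged classes with a Gaussian is the method of \cite{SS} and \cite[Theorem 8.18]{SC}.
\end{description}

\appendix
\section{Proofs and Auxiliary Results}\label{sec:proofs}
We use three textbook facts.
\begin{description}
\item[(F1)] Let $\Psi$ map $X$ into a Hilbert space, with $\langle\Psi(x),\Psi(x')\rangle=k_\gamma(x,x')$. Then $H_\gamma$ consists of the functions $f=\langle w,\Psi(\cdot)\rangle$, and $\norm f_{H_\gamma}$ is the minimum of $\norm w$ over all such representations \cite[Theorem 4.21]{SC}.
\item[(F2)] For $\varepsilon\in(0,1]$, the Euclidean unit ball of $\R^m$ has an $\varepsilon$-net with at most $(3/\varepsilon)^m$ points \cite[Corollary 4.2.13]{Vershynin}.
\item[(F3)] (Bernstein's inequality, \cite[Theorem 2.10]{BLM}.) If $\xi_1,\dots,\xi_n$ are independent copies of a random variable $\xi$ with $|\xi|\le B$, and $t>0$, then $n^{-1}\sum_i\xi_i-\E\xi\le\sqrt{2t\,\E\xi^2/n}+Bt/n$ with probability at least $1-\e^{-t}$.
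\end{description}

\subsection{A Covering Estimate}
For $u\in\R^d$ and $\nu\in\N_0^d$ let $e_\nu(u):=\prod_{i=1}^d\sqrt{2^{\nu_i}/\nu_i!}\;u_i^{\nu_i}\e^{-u_i^2}$. Expanding each $\exp(2u_iu_i')$ into its power series gives
\begin{equation}\label{eq:taylor}
\exp(-\norm{u-u'}^2)=\sum_{\nu}e_\nu(u)e_\nu(u'),\qquad\text{in particular}\qquad\sum_\nu e_\nu(u)^2=1.
\end{equation}

\begin{lem}\label{lem:net}
Let $\gamma\in(0,1]$ and $\varepsilon\in(0,1/2]$. There is a finite set $\cF$ of measurable functions with
\[
\log|\cF|\le K\Cdim\gamma^{-\varrho}\,\ell_\gamma\bigl(\log(1/\varepsilon)\bigr)
\]
such that every $f$ with $\norm f_{H_\gamma}\le1$ is within $2\varepsilon$ of an element of $\cF$, uniformly on $S$.
\end{lem}

\begin{proof}
Cut each of the cubes of side $2\gamma$ provided by (DIM) into $\lceil4\sqrt d\,\rceil^d$ equal subcubes. This partitions $S$ into $N\le K\Cdim\gamma^{-\varrho}$ nonempty measurable cells of diameter at most $\gamma/2$.

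Fix a cell and a point $z$ in it, and let $u=u(x)$ be the coordinate vector of $(x-z)/\gamma$ in some orthonormal basis. On the cell we have $|u_i|\le a_i$, where for now $a_i:=1/2$. Put
\[
m_i:=\Bigl\lceil\frac{\log(d/\varepsilon^2)}{\log(1/a_i)}\Bigr\rceil,\qquad J:=\{\nu\in\N_0^d:\nu_i<m_i\text{ for all }i\}.
\]
Since $\sum_{j\ge m}t^j/j!\le t^m\e^t$ for $t\ge0$, and $2u_i^2\le a_i$, we have on the cell
\[
\sum_{\nu\notin J}e_\nu(u)^2\le\sum_{i=1}^d\e^{-2u_i^2}\sum_{j\ge m_i}\frac{(2u_i^2)^j}{j!}\le\sum_{i=1}^da_i^{m_i}\le\varepsilon^2.
\]
Fix an $\varepsilon$-net of the unit ball of $\R^J$ as in (F2). If $\norm f_{H_\gamma}\le1$, then \eqref{eq:taylor} and (F1) give $f(x)=\sum_\nu w_\nu e_\nu(u)$ with $\sum_\nu w_\nu^2\le1$. Let $v$ be a net point within $\varepsilon$ of $(w_\nu)_{\nu\in J}$. By the Cauchy--Schwarz inequality, on the cell,
\[
\Bigl|f(x)-\sum_{\nu\in J}v_\nu e_\nu(u)\Bigr|\le\Bigl|\sum_{\nu\in J}(w_\nu-v_\nu)e_\nu(u)\Bigr|+\Bigl|\sum_{\nu\notin J}w_\nu e_\nu(u)\Bigr|\le2\varepsilon.
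\]
Let $\cF$ consist of the functions obtained by choosing one net point for each cell, extended by zero outside $S$. Then
\[
\log|\cF|\le N\,m_1\cdots m_d\,\log(3/\varepsilon).
\]
Each $m_i$, and also $\log(3/\varepsilon)$, is at most $K\log(1/\varepsilon)$. This proves the claim for the first definition of $\ell_\gamma$.

Under (MAN), let the first $\varrho$ basis vectors span $T_z$. By \eqref{eq:flat}, the same argument works with $a_i:=\min\{1/2,\kappa\gamma/4\}$ for $i>\varrho$. For these $i$ we have
\[
\log(2/\gamma)\le\log(\kappa/2)+\log(1/a_i)\le\log_2\kappa\cdot\log(1/a_i).
\]
Hence $m_i\le1+K\log(1/\varepsilon)\log_2\kappa/\log(2/\gamma)$, which proves the claim for the second definition.
\end{proof}

\subsection{A General Oracle Inequality}
Write $g_f(x,y):=L(y,f(x))-L(y,f^*(x))$, so that $\E g_f=\Ex(f)$. For $\vartheta\in[0,1]$, we say that $f$ is of \emph{type} $(B,V,\vartheta)$ if $|g_f|\le B$ almost surely and $\E g_f^2\le V\Ex(f)^\vartheta$, where $0^0:=1$. We put $\theta:=1/(2-\vartheta)$ and
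\[
\delta(t):=\Bigl(\frac{2Vt}n\Bigr)^\theta+\frac{Bt}n,\qquad
\delta_0(t):=\Bigl(\frac{2V_0t}n\Bigr)^\theta+\frac{B_0t}n.
\]

\begin{lem}\label{lem:finite}
Let $\cF$ be a finite set of functions of type $(B,V,\vartheta)$, let $f_0$ be of type $(B_0,V_0,\vartheta)$, and let $\tau>0$. With probability at least $1-2\e^{-\tau}$, every $f\in\cF$ satisfies
\[
\Ex(f)\le3\Ex(f_0)+2\bigl(\Rk_{L,D}(f)-\Rk_{L,D}(f_0)\bigr)+2\delta(\tau+\log|\cF|)+2\delta_0(\tau).
\]
\end{lem}

\begin{proof}
For $f\in\cF$, the weighted inequality of arithmetic and geometric means gives
\[
\sqrt{2t\,\E g_f^2/n}\le\Ex(f)^{\vartheta/2}\bigl((2Vt/n)^\theta\bigr)^{1-\vartheta/2}\le\tfrac12\Ex(f)+(2Vt/n)^\theta,
\]
and likewise for $f_0$. Apply (F3) to each $-g_f$ with $t=\tau+\log|\cF|$, and to $g_{f_0}$ with $t=\tau$. Outside an event of probability at most $2\e^{-\tau}$ we obtain, for all $f\in\cF$,
\begin{align*}
\Rk_{L,D}(f)-\Rk_{L,D}(f^*)&\ge\tfrac12\Ex(f)-\delta(\tau+\log|\cF|),\\
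\Rk_{L,D}(f_0)-\Rk_{L,D}(f^*)&\le\tfrac32\Ex(f_0)+\delta_0(\tau).
\end{align*}
Subtract the second line from the first.
\end{proof}

\begin{thm}\label{thm:general}
Assume (DIM). Let $L$ be a convex loss with $L(y,\wideparen t)\le L(y,t)$ for all $y,t$. Suppose that on $[-M,M]$ every $L(y,\cdot)$ is bounded by $B$ and Lipschitz with constant $|L|$, and that every measurable $f:X\to[-M,M]$ is of type $(B,V,\vartheta)$. Let $n>1$, $\tau>0$ and $\lambda,\gamma\in(0,1]$, and let $f_0\in H_\gamma$ be of type $(B_0,V_0,\vartheta)$. Then, with probability at least $1-2\e^{-\tau}$,
\[
\Ex(\svm)\le2\lambda\norm{f_0}_{H_\gamma}^2+3\Ex(f_0)+2\delta(\tau+t_0)+2\delta_0(\tau)+\frac{6|L|\sqrt B}n,
\]
where $t_0:=K\Cdim\lambda^{-1/\log n}\gamma^{-\varrho}\ell_\gamma(\log n)$, and $K$ is chosen so large that $t_0\ge\gamma^{-\varrho}\ge1$.
\end{thm}

\begin{proof}
Comparison with the zero function gives $\norm{f_{D,\lambda,\gamma}}_{H_\gamma}\le\sqrt{B/\lambda}$. Take the set of Lemma \ref{lem:net} for $\varepsilon:=\sqrt\lambda/n$, multiply its elements by $\sqrt{B/\lambda}$, and clip them. The resulting set $\cF$ does not depend on $D$. Since clipping is $1$-Lipschitz, $\cF$ always contains an $f$ with
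\[
\sup_S|f-\svm|\le r:=2\sqrt B/n.
\]
To bound its size, write $\lambda=n^{-b}$ with $b\ge0$. Then $\log(1/\varepsilon)\le(1+b)\log n$, so
\[
\ell_\gamma(\log(1/\varepsilon))\le(1+b)^{d+1}\ell_\gamma(\log n)\le K\e^b\ell_\gamma(\log n)=K\lambda^{-1/\log n}\ell_\gamma(\log n).
\]
Thus $\log|\cF|\le t_0$. Almost surely all $x_i$ lie in $S$. The function $f$ then satisfies $\Ex(\svm)\le\Ex(f)+|L|r$ and
\[
\Rk_{L,D}(f)-|L|r\le\Rk_{L,D}(\svm)\le\Rk_{L,D}(f_{D,\lambda,\gamma})\le\Rk_{L,D}(f_0)+\lambda\norm{f_0}_{H_\gamma}^2.
\]
Insert these bounds into Lemma \ref{lem:finite}.
\end{proof}

Theorem \ref{thm:general} takes the place of the auxiliary result \cite[Theorem A.10]{HS}, which is used there only for $p$ of order $1/\log n$. We do not reprove that result for other $p$. The next lemma turns either oracle inequality into rates.

\begin{lem}\label{lem:rates}
Let $L$ and $\P$ be as in Theorem \ref{thm:general}. Suppose there are $C_0,\beta>0$ such that for all $n>1$, $\tau\ge1$ and $\lambda,\gamma\in(0,1]$, with probability at least $1-2\e^{-\tau}$,
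\begin{equation}\label{eq:shape}
\Ex(\svm)\le C_0\Bigl(\lambda\gamma^{-d}+\gamma^\beta+\lambda^{-1/\log n}(\gamma^{-\varrho}/n)^\theta\ell_\gamma(\log n)+\tau n^{-\theta}\Bigr).
\end{equation}
Put $a:=\theta/(\beta+\varrho\theta)$. For $n>1$ and $\tau\ge1$, each of the following predictors has excess risk at most $C\tau n^{-a\beta}\log^{d+1}n$ with probability at least $1-\e^{-\tau}$:
\begin{enumerate}
\item[(i)] $\svm$ with $\gamma=n^{-a}$, $\lambda=n^{-b}$ and $b\ge(d+\beta)a$;
\item[(ii)] $\tv$ with admissible candidate sets, provided that $\varrho\ge1$.
\end{enumerate}
Here $C$ depends only on $C_0,B,V$ and the exponents. Under (MAN) the same holds with $\log^{\varrho+1}n$, and $C$ then also depends on $\kappa$.
\end{lem}

\begin{proof}
(i) Since $(1-a\varrho)\theta=a\beta$, each of $\lambda\gamma^{-d}$, $\gamma^\beta$, $(\gamma^{-\varrho}/n)^\theta$ and $n^{-\theta}$ is at most $n^{-a\beta}$. Moreover $\lambda^{-1/\log n}=\e^b$. Apply \eqref{eq:shape} with $\tau+\log2\le2\tau$ in place of $\tau$, and use \eqref{eq:ellman} under (MAN).

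(ii) As $\Ex(\tv)\le B$, we may assume $n\ge3$. Then $n/2\le n_1\le n\le n_1^2$ and $n-n_1\ge n/4$. From $\varrho\ge1$ we get $a\le1$ and $(d+\beta)a\le d$. Take the candidate $\lambda=n^{-d}$ and a candidate $\gamma$ within a factor $\e$ of $n^{-a}$, and put $f_0:=\wideparen f_{D_1,\lambda,\gamma}$. We have $\lambda^{-1/\log n_1}\le\e^{2d}$ and $\ell_\gamma(\log n_1)\le\ell_\gamma(\log n)$, and the other quantities in (i) change by constant factors. So \eqref{eq:shape}, applied to $D_1$, bounds $\Ex(f_0)$ as claimed with probability at least $1-2\e^{-\tau}$.

Conditionally on $D_1$, apply Lemma \ref{lem:finite} to the sample $D_2$, the set of clipped candidate solutions, and $f_0$. Since $\Rk_{L,D_2}(\tv)\le\Rk_{L,D_2}(f_0)$, we get
\[
\Ex(\tv)\le3\Ex(f_0)+C(\tau+c\log n)n^{-\theta}
\]
with probability at least $1-2\e^{-\tau}$. Combine the two bounds and replace $\tau$ by $\tau+\log4\le3\tau$.
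\end{proof}

\subsection{Proofs related to Section \ref{sec:reg}}
\begin{lem}\label{lem:smooth}
For $g\in L_2(\R^d)$ and $j\ge1$, the function $x\mapsto\E g(x+jW)$ lies in $H_\gamma$ and has norm at most $(\pi\gamma^2)^{-d/4}\norm g_{L_2(\R^d)}$.
\end{lem}

\begin{proof}
Let $\varphi$ be the density of $W$, and let $W'$ be an independent copy of $W$. The inner product of $\varphi(\cdot-x)$ and $\varphi(\cdot-x')$ in $L_2(\R^d)$ is the density of $W-W'$ at $x-x'$, namely $(\pi\gamma^2)^{-d/2}k_\gamma(x,x')$. So (F1) with $\Psi(x)=(\pi\gamma^2)^{d/4}\varphi(\cdot-x)$ settles the case $j=1$. In general, $jW$ is distributed as $W+\sqrt{j^2-1}\,W'$. Apply the case $j=1$ to $\E g(\cdot+\sqrt{j^2-1}\,W')$, whose $L_2$-norm is at most that of $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ls}]
We have $\Ex(f)=\norm{f-f^*}_{L_2(\P_X)}^2$ and $g_f=(f^*-f)\bigl((y-f)+(y-f^*)\bigr)$. So if $|y-f(x)|\le A$ on $X\times Y$, then $f$ is of type $(\max\{A^2,4M^2\},(A+2M)^2,1)$. In particular, Theorem \ref{thm:general} applies with $B=4M^2$, $V=16M^2$, $\vartheta=1$ and $|L|=4M$. Define
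\[
f_0(x):=\sum_{j=1}^s\binom sj(-1)^{j+1}\,\E f^*(x+jW).
\]
Then $|f_0|\le2^s\norm{f^*}_{L_\infty(\R^d)}$, so $f_0$ is of type $(B_0,2B_0+8M^2,1)$. Lemma \ref{lem:smooth} gives
\[
\norm{f_0}_{H_\gamma}^2\le4^s\pi^{-d/2}\gamma^{-d}\norm{f^*}_{L_2(\R^d)}^2.
\]
Furthermore $f^*-f_0=(-1)^s\,\E\Delta_W^sf^*$, so Minkowski's inequality and \eqref{eq:moments} give
\[
\Ex(f_0)^{1/2}\le\E\norm{\Delta_W^sf^*}_{L_2(\P_X)}\le|f^*|_{B^\alpha_{2,\infty}(\P_X)}\,\mu_\alpha\gamma^\alpha.
\]
Finally, $\delta(t)=36M^2t/n$ and $\delta_0(t)=(5B_0+16M^2)t/n$. The last three terms in Theorem \ref{thm:general} therefore add up to $(72M^2t_0+48M^2+c_4\tau)/n\le(120M^2t_0+c_4\tau)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ls} and Theorem \ref{thm:lsadapt}]
Theorem \ref{thm:ls} gives \eqref{eq:shape} with $\beta=2\alpha$ and $\theta=1$. Apply Lemma \ref{lem:rates}.
\end{proof}

\subsection{Proofs related to Section \ref{sec:class}}
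\begin{proof}[Proof of Theorem \ref{thm:class}]
For $|f|\le1$ we have $|g_f|=|f-f^*|\le2$. Splitting according to whether $|2\eta-1|\ge t$, and using \eqref{eq:hinge} and Assumption \ref{as:noise}, we find
\[
\E g_f^2\le2\Ex(f)/t+4(C_*t)^q,\qquad t>0.
\]
For $0<q<\infty$, letting $t$ tend to $(\Ex(f)C_*^{-q})^{1/(q+1)}$ gives $\E g_f^2\le6C_*^\vartheta\Ex(f)^\vartheta$. This bound is trivial for $q=0$, and for $q=\infty$ it follows by letting $t\uparrow1/C_*$. Thus Theorem \ref{thm:general} applies with $B=2$, $V=6C_*^\vartheta$ and $|L|=1$.

Define $g$ on $U$ by $g:=1$ where $\dist(\cdot,X_1)<\dist(\cdot,X_{-1})$ and $g:=-1$ elsewhere, and let $g:=0$ outside $U$. Put $f_0(x):=\E g(x+W)$. Then $|f_0|\le1$, so we may take $\delta_0=\delta$, and Lemma \ref{lem:smooth} gives $\norm{f_0}_{H_\gamma}^2\le\pi^{-d/2}\vol(U)\gamma^{-d}$.

Let $x\in S\cap(X_1\cup X_{-1})$. If $2\norm W<\Delta(x)$, then $x+W$ is strictly closer to the class of $x$ than to the other class. If $\norm W<1$, then $x+W\in U$. Hence
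\[
|g(x+W)-f^*(x)|\le2\cdot\mathbf 1_{\{\Delta(x)\le2\norm W\}}+\mathbf 1_{\{\norm W\ge1\}}.
\]
Assumption \ref{as:margin} extends to the sets $\{\Delta\le t\}$ by continuity of its right-hand side. So \eqref{eq:hinge}, Fubini's theorem and \eqref{eq:moments} yield
\[
\Ex(f_0)\le2C_{**}\E(2\norm W)^\beta+\E\norm W^\beta=(2^{\beta+1}C_{**}+1)\mu_\beta\gamma^\beta.
\]
Since $\delta$ is subadditive, Theorem \ref{thm:general} now gives
\[
\Ex(\svm)\le c_1\lambda\gamma^{-d}+c_2\gamma^\beta+4\delta(\tau)+2\delta(t_0)+9/n.
\]
The last two terms may be replaced by $37\max\{C_*^\vartheta,1\}(t_0/n)^\theta$. Indeed, this quantity bounds their sum if $t_0\le n$, and otherwise it exceeds the trivial bound $\Ex(\svm)\le2$. Finally, $t_0\gamma^\varrho\ge1$ implies $(t_0/n)^\theta\le t_0\gamma^\varrho(\gamma^{-\varrho}/n)^\theta$, which gives the third term of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class} and Theorem \ref{thm:classadapt}]
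Theorem \ref{thm:class} and $\vol(U)\le4^d\Cdim$ give \eqref{eq:shape}. Apply Lemma \ref{lem:rates}.
\end{proof}

\subsection{The Example with Fixed Bandwidth}
\begin{proof}[Proof of Proposition \ref{prop:counter}]
We construct a smooth curve through many tiny three-dimensional grids. On each grid, the SVM fits the noise separately at every point.

\emph{The curve.} For $k\ge1$ put $\sigma_k:=\exp(-k^{1/4})$. Divide $(\frac1{k+1},\frac1k)$ into $k^3$ equal intervals, indexed by $p\in\{1,\dots,k\}^3$, with midpoints $t_p$. On the interval with index $p$, let $\phi$ be the vector $\sigma_kp$ times a rescaled copy of a fixed $C^\infty$ bump that vanishes near the endpoints and equals $1$ at the midpoint. Put $\phi:=0$ elsewhere. For each $r\ge0$, the $r$-th derivative of $\phi$ on $(\frac1{k+1},\frac1k)$ is $O(k^{5r+1}\sigma_k)$, which tends to zero. Hence $\phi:\R\to\R^3$ is $C^\infty$. Its graph over $[-1,2]$ is straight near both ends, and we complete it to a closed embedded $C^\infty$-curve $\cM\subset\R^4$.

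Under $\P_k$, let the input be uniform on the $N:=k^3$ points $x_p:=(t_p,\sigma_kp)$, and let the label be an independent uniform sign. Put $n:=\lceil\exp(k^{4/3})\rceil$. From now on $k$ is large, and in particular $2k\sigma_k\le1$.

\emph{Interpolation.} Let $u:=x/\gamma=2x$. By \eqref{eq:taylor} and (F1), the function $u^\nu\e^{-\norm u^2}$ has $H_\gamma$-norm at most $\sqrt{\nu!}$. Let $Q_p$ be the Lagrange polynomial in $(u_2,u_3,u_4)$ that equals $1$ at $2\sigma_kp$ and vanishes on the rest of the grid $2\sigma_k\{1,\dots,k\}^3$. It has degree below $k$ in each variable. It is a product of $3(k-1)$ factors of the form
\[
\frac{u_i-2\sigma_kj}{2\sigma_k(j'-j)},\qquad j\ne j'\in\{1,\dots,k\},
\]
and the absolute values of the coefficients of each factor sum to at most $1/\sigma_k$. The function $\psi_p(x):=Q_p(u)\exp(\norm{2x_p}^2-\norm u^2)$ equals $1$ at $x_p$ and $0$ at the other $N-1$ points. Since $\norm{2x_p}^2\le7$,
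\[
\norm{\psi_p}_{H_\gamma}\le\e^7(\sqrt k/\sigma_k)^{3k}=\exp(O(k^{5/4}))=n^{o(1)}.
\]

\emph{The risk.} Let $n_p$ be the number of observations at $x_p$, and let $\bar y_p$ be their mean label. By Chebyshev's inequality, $0<n_p<2n/N$ for all $p$ with probability at least $1-N^2/n$. Given such inputs, the variables $n_p\bar y_p^2$ are independent with mean $1$ and variance at most $2$. Hence $\sum_pn_p\bar y_p^2\ge N/2$ with conditional probability at least $1-8/N$. Assume that both events occur.

Put $\psi:=\sum_p\bar y_p\psi_p$, and write $\norm\cdot_D$ for the empirical $L_2$-norm. Then $\norm\psi_D^2\ge N/(2n)$, and $\Rk_{L,D}(f)=\Rk_{L,D}(\psi)+\norm{f-\psi}_D^2$ for every $f$. Using $|\bar y_p|\le1$ and then the definition of the SVM, we obtain
\[
\norm{\svm-\psi}_D^2\le\norm{f_{D,\lambda,\gamma}-\psi}_D^2\le\lambda\norm\psi_{H_\gamma}^2\le n^{-2+o(1)}\le\frac1n.
\]
As $n_p/n<2/N$, it follows that
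\[
\Ex(\svm)=\frac1N\sum_p\svm(x_p)^2\ge\frac12\norm{\svm}_D^2\ge\frac{(\sqrt{N/2}-1)^2}{2n}\ge\frac N{8n}.
\]
It remains to note that $N=k^3=(1+o(1))\log^{9/4}n$.
\end{proof}

\end{document}
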